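\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Littlewood and Newman polynomials with large zero-free discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borwein, Erd\'elyi and Littmann proved that a polynomial of degree $n$ with coefficients $\pm1$ has a zero within $O(n^{-1/2}\log n)$ of every point of the unit circle. We determine how large this distance can be: at every point of the circle, its maximum has order exactly $n^{-1/2}$. We also solve the problem for coefficients $0$ and $1$. There the answer depends on the point, and the largest zero-free disc centred at $e^{i\theta}$, $0\leq\theta\leq\pi$, has radius of order
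\[ \sqrt{\frac{\theta\log(10/\theta)}{n}}+\frac{\log n}{n}. \]
\end{abstract}

\maketitle

\section{Introduction}

In 1950, Erd\H{o}s and Tur\'an \cite{ET} showed that the zeros of a polynomial with coefficients of moderate size are evenly distributed in angle. Most of these zeros also lie close to the unit circle $\T$. This paper is about the scale at which that picture can break down:
\begin{center}
If the coefficients of a polynomial are restricted, how far can\\ a point of the unit circle be from the nearest zero?
\end{center}
Let $\cK_n$ be the set of complex polynomials $\sum_{k=0}^n a_kz^k$ with $|a_0|=|a_n|=1$ and $|a_k|\leq 1$ for all $k$. It contains the class $\cL_n$ of \emph{Littlewood polynomials}, for which $a_k\in\{-1,1\}$, and the class $\cN_n$ of \emph{Newman polynomials}, for which $a_k\in\{0,1\}$ and $a_0=a_n=1$. Write $d(P,\zeta)$ for the distance from $\zeta$ to the nearest zero of $P$.

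In 2008, Borwein, Erd\'elyi and Littmann \cite{BEL} proved that $d(P,\zeta)=O(n^{-1/2}\log n)$ for all $P\in\cK_n$ and $\zeta\in\T$. This is far larger than the mean spacing $2\pi/n$ of the zeros, and it leaves open what the right order is, particularly when only two values are allowed for the coefficients. Our first result answers this for Littlewood polynomials. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line, and all implied constants are absolute.

\begin{theorem}\label{thm:main1}
For every $n\geq2$ and every $\zeta\in\T$,
\[ \frac{c}{\sqrt n}\leq\max_{P\in\cL_n}d(P,\zeta)\leq\sup_{P\in\cK_n}d(P,\zeta)\leq\frac{C}{\sqrt n}. \]
\end{theorem}

The main point is the lower bound. Zero-free discs of radius $c(\log n)/n$ are easy to produce (see Section~\ref{sec:proofs}), but we know of no earlier example in $\cL_n$ or $\cN_n$ with a disc of larger order.

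The opposite question, of how \emph{many} zeros can gather in one place, is well understood. Borwein and Erd\'elyi \cite{BE} showed that a fixed polygon inscribed in $\T$ contains at most a constant multiple of $\sqrt n$ zeros of any $P\in\cK_n$, and Borwein, Erd\'elyi and K\'os \cite{BEK} proved that there are $O(\sqrt n)$ real zeros. Jacob and Nazarov \cite{JN} showed that the latter bound is attained by both Littlewood and Newman polynomials.

For Newman polynomials the point $1$ is special, since there are no positive zeros; the geometry of their zeros was studied by Odlyzko and Poonen \cite{OP}. Our second result shows exactly how the largest zero-free disc shrinks as its centre approaches $1$. Put
\[ \omega(\theta)=\theta\log(10/\theta),\qquad\omega(0)=0, \]
and note that $\omega$ is increasing on $[0,\pi]$.

\begin{theorem}\label{thm:main2}
Uniformly for $n\geq2$ and $0\leq\theta\leq\pi$,
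\[ \max_{P\in\cN_n}d(P,e^{i\theta})=\Theta\left(\sqrt{\frac{\omega(\theta)}{n}}+\frac{\log n}{n}\right). \]
\end{theorem}

The theorem of Borwein, Erd\'elyi and Littmann also counts zeros. It says that if $33\pi n^{-1/2}\log n\leq1$, then each disc of that radius centred on $\T$ contains at least $8\sqrt n\log n$ zeros of any $P\in\cK_n$. We extend this to smaller discs. By Theorem~\ref{thm:main1}, the range of radii is optimal up to the constant.

\begin{theorem}\label{thm:count}
Let $P\in\cK_n$, $\zeta\in\T$ and $Cn^{-1/2}\leq R\leq1$. Then $P$ has at least $cnR$ zeros, counted with multiplicity, in the disc $|z-\zeta|<R$.
\end{theorem}

Our constructions turn a zero of high order into a disc with no zeros at all. The tool for this is the next theorem. It says that if a polynomial with a multiple zero is cut off at any place, then near that zero the remaining sum is no larger than a short block of terms at the cut could be. For $F=\sum_k f_kz^k$ we write $\|F\|_\infty=\max_k|f_k|$ and $\|F\|_1=\sum_k|f_k|$.

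\begin{theorem}\label{thm:cut}
Let $n\geq2$ and $m\geq5\log n$ be integers, and let $F=\sum_kf_kz^k$ be a non-zero polynomial of degree at most $n$ that vanishes to order $m$ at $\zeta\in\T$. If $1\leq N\leq n$ and $|z-\zeta|\leq cm/n$, then
\[ \Big|\sum_{k<N}f_kz^k\Big|\leq C\,\frac nm\,\|F\|_\infty\,|z|^N. \]
\end{theorem}

\noindent Here and below, ``to order $m$'' means ``to order at least $m$''.

One cannot simply apply Theorem~\ref{thm:cut} to a Littlewood polynomial with $m\approx\sqrt n$. Indeed, Boyd \cite{Boyd} showed that such a polynomial vanishes at $1$ to order at most $O((\log n)^2)$. However, the theorem discards the later coefficients of $F$, so these may be arbitrary bounded real numbers. This freedom lets us use error feedback, the technique behind sigma-delta quantization.

Several of our ingredients have a history. Feedback filters with a zero of order $m$ at $1$ and degree $O(m^2)$ are due to G\"unt\"urk \cite{G1}, following work of Daubechies and DeVore \cite{DD}, and he applied them to power series with coefficients $\pm1$ in \cite{G2}. We need a variant that works uniformly at every point of $\T$, and we prove it from scratch. The device of excluding zeros by making a short sum exceed the envelope of a long one was used for cosine polynomials in \cite{BEFL,JS}. The duality between multiple zeros and extremal problems for polynomials of low degree appears in \cite{BEK}. Finally, our upper bounds use subharmonicity on curves that nearly touch $\T$, an idea from \cite{BE,BEK}.

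We do not determine the best constants, and our lower bounds concern discs only. Whether a Littlewood polynomial can have a zero-free \emph{sector} of angle $c/\sqrt n$ is not settled here.

\subsection{Sketch of the proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}
For the upper bounds, we show that near $\zeta$ the function $\log|P(z)|$ is close in mean to $n\log^+|z|$. Taking Laplacians then forces $P$ to have zeros. The error is governed by the distance from $\zeta$ to a point where $|P|$ is known not to be small. For a general $P\in\cK_n$ we use a point near the origin. For a Newman polynomial we use a point of the positive axis, which is much closer when $\theta$ is small. This is done in Section~\ref{sec:upper}.

For the lower bounds, suppose that $F$ has bounded real coefficients, that the first $n/2$ of them take the permitted values, and that $F$ vanishes to order $m$ at $\zeta$. Let $A$ consist of the first $N\approx n/2$ terms of $F$, and consider
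\begin{equation}\label{eq:P}
P(z)=A(z)+z^NM(z)+z^nA(1/z),
\end{equation}
where $M$ is a block of about $Cn/m$ terms, chosen to be large at $\zeta$. By Theorem~\ref{thm:cut}, the middle term dominates the other two on a disc of radius $cm/n$. We prove this in Section~\ref{sec:cut}.

It remains to find $F$ with $m$ large. In Section~\ref{sec:round} we show that coefficients in $[\kappa,1-\kappa]$ can be rounded to $\{0,1\}$ without losing a zero of order $m$, at the cost of $O(m^2/\kappa^2)$ extra terms. Rounding the constant sequence $1/2$ gives Theorem~\ref{thm:main1}. For Theorem~\ref{thm:main2}, the sequence being rounded must be positive and must itself have the multiple zero. We construct it in Section~\ref{sec:positive}. A direct argument gives $m^2\approx n\theta$, and taking a power gains the factor $\log(10/\theta)$.

\section{Zeros in small discs}\label{sec:upper}

All of our upper bounds come from Lemma~\ref{lem:local}. Set $\Omega(t)=t\log(2+1/t)$ for $t>0$. This function is increasing, and it is subadditive because $\Omega(t)/t$ is decreasing. For $P\in\cK_n$, let $P^*(z)=z^n\overline{P(1/\bar z)}$, which also belongs to $\cK_n$.

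\begin{lemma}\label{lem:local}
There are absolute constants $0<c_1\leq1/4$ and $C_1>0$ for which the following holds. Let $P\in\cK_n$, $\zeta\in\T$ and $\lambda>0$. Suppose that some $w_0\in\C$ satisfies
\[ |w_0+\lambda|\leq\lambda/4,\qquad|P(\zeta e^{w_0})|\geq1/2,\qquad|P^*(\zeta e^{w_0})|\geq1/2. \]
If $C_1\sqrt{\Omega(\lambda)/n}\leq r\leq c_1\lambda$, then $f(w)=P(\zeta e^w)$ has at least $nr/10$ zeros in $|w|<r$.
\end{lemma}

\begin{proof}
Let $0<r\leq\lambda/4$. Write $w=x+iy$ and $x^+=\max\{x,0\}$, and put $v(w)=\log|f(w)|-nx^+$. We first show that
\begin{equation}\label{eq:L1}
\iint_{|w|<r}|v|\,dx\,dy\leq C\left(r\,\Omega(\lambda)+\frac{nr^4}{\lambda}\right).
\end{equation}
Since the coefficients of $P$ are bounded by $1$,
\begin{equation}\label{eq:growth}
|f(w)|\leq e^{nx^+}\sum_{k\geq0}e^{-k|x|}\leq e^{nx^+}\left(1+\frac1{|x|}\right).
\end{equation}
Hence the integral of the positive part of $v$ over $|w|<r$ is at most $Cr\,\Omega(r)\leq Cr\,\Omega(\lambda)$.

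For the negative part, consider first the half-disc where $x<0$. It is covered by the circles $w=-\lambda+se^{it}$ with
\[ \lambda-r\leq s\leq\sqrt{\lambda^2+r^2}. \]
Fix such a circle and write $\langle\cdot\rangle$ for the mean over $t\in[-\pi,\pi]$. As $|w_0+\lambda|\leq s/3$, the Poisson kernel at $w_0$ lies between $1/2$ and $2$. The subharmonicity of $\log|f|$ therefore gives
\begin{equation}\label{eq:poisson}
-\log2\leq\log|f(w_0)|\leq2\big\langle\log^+|f|\big\rangle-\tfrac12\big\langle\log^-|f|\big\rangle,
\end{equation}
where $\log^-u=\max\{-\log u,0\}$.

On this circle $x=s\cos t-\lambda\leq r^2/(2\lambda)$, and $x>0$ only if $|t|<r/\lambda$. Thus $\langle x^+\rangle\leq r^3/\lambda^2$. Also $|x|\leq3\lambda$, and Jensen's formula for the polynomial $(s/2)(z^2+1)-\lambda z$ shows that $\langle\log|x|\rangle\geq\log(s/2)$. It follows that
\[ \big\langle\log(1+1/|x|)\big\rangle\leq\log(1+3\lambda)-\log(3\lambda/8)\leq3\log(2+1/\lambda). \]
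Inserting these bounds and \eqref{eq:growth} into \eqref{eq:poisson}, we find
\[ \big\langle\log^-|f|\big\rangle\leq C\big(\log(2+1/\lambda)+nr^3/\lambda^2\big). \]
Now multiply by $2\pi s\leq C\lambda$ and integrate over the range of $s$, which has length at most $2r$. This bounds the integral of the negative part of $v$ over the left half-disc as required. For $x>0$ we have $v(x+iy)=\log|P^*(\zeta e^{-x+iy})|$, so the same argument applied to $P^*$ deals with the right half-disc. This proves \eqref{eq:L1}.

Choose a smooth function $0\leq\varphi\leq1$, supported in $|w|<r$ and equal to $1$ on $|w|\leq r/2$, with $|\Delta\varphi|\leq C/r^2$. Summing over the zeros of $f$ with multiplicity,
\[ \sum_{f(w)=0}\varphi(w)=\frac1{2\pi}\iint\log|f|\,\Delta\varphi=\frac n{2\pi}\int\varphi(iy)\,dy+\frac1{2\pi}\iint v\,\Delta\varphi. \]
By \eqref{eq:L1}, the right-hand side is at least
\[ nr\left(\frac1{2\pi}-C\,\frac{\Omega(\lambda)}{nr^2}-C\,\frac r\lambda\right). \]
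This is at least $nr/10$ when $C_1$ is large and $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
On $|z|=e^{-2}$, every member of $\cK_n$ has modulus at least $1-(e^2-1)^{-1}>1/2$. We may therefore apply Lemma~\ref{lem:local} with $\lambda=2$, $w_0=-2$ and $r=2c_1R$. Since $r\leq R/2\leq1/2$, the map $w\mapsto\zeta e^w$ sends $|w|<r$ injectively into $|z-\zeta|<R$.
\end{proof}

\section{From a multiple zero to a zero-free disc}\label{sec:cut}

Here we prove Theorem~\ref{thm:cut} and use it to analyse the polynomial \eqref{eq:P}. Let $\cA$ denote either $\{-1,1\}$ or $\{0,1\}$. The goal is the following lemma.

\begin{lemma}\label{lem:glue}
Let $n$ be sufficiently large, let $m\geq5\log n$ be an integer and let $\zeta\in\T$. Suppose that $F=\sum_kf_kz^k$ is a real polynomial of degree at most $n$ that vanishes to order $m$ at $\zeta$, and that
\[ \|F\|_\infty\leq2,\qquad f_0=1,\qquad f_k\in\cA\ \text{ for all }k<n/2. \]
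Then there is a polynomial $P$ of degree $n$, with all coefficients in $\cA$ and with first and last coefficients equal to $1$, such that $d(P,\zeta)\geq cm/n$.
\end{lemma}

We shall often use the fact that $\sum_kg_kz^k$ vanishes to order $m$ at $\zeta\in\T$ if and only if
\begin{equation}\label{eq:moments}
\sum_kg_k\zeta^kp(k)=0\quad\text{for every polynomial $p$ with $\deg p<m$}.
\end{equation}
To see this, differentiate $\sum_kg_k\zeta^ke^{kw}$ at $w=0$. We also need a standard approximation to a step function, which is proved in the appendix.

\begin{fact}\label{fact:step}
Let $n,\mu\in\N$ and $t_0\in[0,n]$. There is a polynomial $p$ with $\deg p<\mu$ such that
\[ |\mathbf 1_{t\leq t_0}-p(t)|\leq C\big(1+\mu|t-t_0|/n\big)^{-2}\qquad\text{for }0\leq t\leq n. \]
\end{fact}

\begin{lemma}\label{lem:divide}
Let $G\neq0$ be a polynomial of degree at most $n$ that vanishes to order $\mu\geq1$ at $1$. Then
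\[ \Big\|\frac{G}{1-z}\Big\|_\infty\leq C_2\,\frac n\mu\,\|G\|_\infty, \]
where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $G=\sum_kg_kz^k$. The coefficients of $G/(1-z)$ are the sums $g_0+\cdots+g_j$ with $0\leq j<n$. Take $p$ from Fact~\ref{fact:step} with $t_0=j$. By \eqref{eq:moments},
\[ \Big|\sum_{k\leq j}g_k\Big|=\Big|\sum_{k=0}^ng_k\big(\mathbf 1_{k\leq j}-p(k)\big)\Big|\leq C\Big(1+\frac n\mu\Big)\|G\|_\infty. \]
Since $\mu\leq n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
After rotating and rescaling, we may assume that $\zeta=1$ and $\|F\|_\infty=1$. Note that $m\leq n$. Put $J=\lfloor m/2\rfloor$ and $B=2C_2n/m$, and let $F_j=F/(1-z)^j$ for $0\leq j\leq J$. Each $F_j$ vanishes at $1$ to order $m-j\geq m/2$, so repeated use of Lemma~\ref{lem:divide} gives $\|F_j\|_\infty\leq B^j$.

Let $S_j$ be the sum of the terms of $F_j$ of degree less than $N$, and let $u_j$ be the coefficient of $z^{N-1}$ in $F_j$. From $F_{j-1}=(1-z)F_j$ we get $S_{j-1}=(1-z)S_j+u_jz^N$. Therefore
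\begin{equation}\label{eq:parts}
S_0(z)=z^N\sum_{j=1}^Ju_j(1-z)^{j-1}+(1-z)^JS_J(z).
\end{equation}
Suppose that $|1-z|\leq cm/n$, where $c\leq1/20$ is so small that $B|1-z|\leq1/e$. The first term in \eqref{eq:parts} then has modulus at most $2B|z|^N$. For the second, note that $|z|\geq e^{-2cm/n}$, and so $|z|^k\leq e^{m/10}|z|^N$ for $0\leq k<N$. Hence
\[ |(1-z)^JS_J(z)|\leq ne^{-J+m/10}|z|^N\leq ne^{1-2m/5}|z|^N\leq e|z|^N, \]
where the last step uses $m\geq5\log n$. Adding the two bounds proves the theorem.
\end{proof}

The middle block in \eqref{eq:P} is supplied by the next observation.

\begin{observation}\label{obs:block}
For $\ell\in\N$ and $\zeta\in\T$, there is a polynomial $M=\sum_{k<\ell}b_kz^k$ with all $b_k\in\cA$ such that $|M(z)|\geq\ell/8$ whenever $|z-\zeta|\leq1/(40\ell)$.
\end{observation}

\begin{proof}
There is a set $I\subseteq\{0,\ldots,\ell-1\}$ of size at least $\ell/4$ for which the points $\zeta^k$, $k\in I$, lie in one quarter of the circle. Then $|\sum_{k\in I}\zeta^k|\geq\ell/(4\sqrt2)$. Put $b_k=1$ for $k\in I$. If $\cA=\{0,1\}$, let the other coefficients be $0$. If $\cA=\{-1,1\}$, let them all be $1$ or all be $-1$, whichever makes $|M(\zeta)|$ larger. In both cases $|M(\zeta)|\geq\ell/(4\sqrt2)$. On the given disc, $|M(z)-M(\zeta)|\leq(e^{1/40}-1)\ell$, and the claim follows.
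\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
As $F$ is real, it vanishes to order $m$ at both $\zeta$ and $\bar\zeta$. By Theorem~\ref{thm:cut} there are absolute constants $c_3>0$ and $C_3\geq1$ such that, for $1\leq N\leq n$,
\begin{equation}\label{eq:envelope}
\Big|\sum_{k<N}f_kz^k\Big|\leq C_3\,\frac nm\,|z|^N\qquad\text{if }\min\{|z-\zeta|,|z-\bar\zeta|\}\leq c_3\,\frac mn.
\end{equation}
Choose an integer $\ell\equiv n+1\pmod2$ with $30C_3n/m\leq\ell\leq32C_3n/m$. Since $n$ is large and $m\geq5\log n$, we have $\ell<n$. So $N=(n+1-\ell)/2$ is an integer with $1\leq N\leq n/2$.

Let $A=\sum_{k<N}f_kz^k$, take $M$ from Observation~\ref{obs:block}, and define $P$ by \eqref{eq:P}. The three summands occupy the exponents in $[0,N-1]$, $[N,N+\ell-1]$ and $[N+\ell,n]$. Thus the coefficients of $P$ are as required.

Now let $|z-\zeta|\leq\min\{1/(40\ell),\,c_3m/(2n)\}$, and note that this radius is at least $cm/n$. Then $|1/z-\bar\zeta|\leq2|z-\zeta|$, so \eqref{eq:envelope} applies at both $z$ and $1/z$. Also $|z|^{n-N}=|z|^{N+\ell-1}\leq2|z|^N$. We conclude that
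\[ |P(z)|\geq|z|^N\left(\frac\ell8-3C_3\,\frac nm\right)>0.\qedhere \]
\end{proof}

\section{Rounding without losing a multiple zero}\label{sec:round}

The purpose of this section is to prove the following rounding lemma. Its constant does not depend on $\zeta$.

\begin{lemma}\label{lem:round}
Let $m,N\in\N$, $\zeta\in\T$ and $0<\kappa\leq1/2$, and let $y_0,\ldots,y_{N-1}\in[\kappa,1-\kappa]$. There is a real polynomial $E=\sum_kE_kz^k$ that vanishes to order $m$ at $\zeta$ and satisfies
\[ \deg E\leq N+Cm^2/\kappa^2,\qquad\|E\|_\infty\leq1, \]
such that $y_0+E_0=1$ and $y_k+E_k\in\{0,1\}$ for all $k<N$.
\end{lemma}

We use Markov's inequality: if $\deg p\leq m$, then
\begin{equation}\label{eq:markov}
\max_{[0,D]}|p'|\leq\frac{2m^2}{D}\max_{[0,D]}|p|.
\end{equation}
It extends from real to complex $p$ by considering $\re(e^{i\alpha}p)$. The first step is to find a filter for the point $1$ whose coefficients vary slowly.

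\begin{lemma}\label{lem:lowpass}
For $L,m\in\N$ there is a real polynomial $W$ such that $1-W$ vanishes to order $m$ at $1$, and
\[ W(0)=0,\qquad\deg W\leq4Lm^2,\qquad\|W\|_1\leq2,\qquad\|(1-z)W\|_1\leq4/L. \]
\end{lemma}

\begin{proof}
Put $D=4Lm^2$ and split $\{1,\ldots,D\}$ into the blocks $I_b=\{(b-1)L+1,\ldots,bL\}$. For a real polynomial $p$ with $\deg p<m$, let $p_b$ be its average over $I_b$, and let $Q=\max_{[0,D]}|p|$. This maximum is attained in some interval $[(b-1)L,bL]$. By \eqref{eq:markov} we have $|p'|\leq Q/(2L)$ on $[0,D]$, so $|p_b|\geq Q/2$ for this $b$. In particular,
\[ |p(0)|\leq2\max_b|p_b|. \]
By the Hahn--Banach theorem, there are real numbers $\beta_b$ with $\sum_b|\beta_b|\leq2$ such that $p(0)=\sum_b\beta_bp_b$ for all these $p$. Set
\[ W(z)=\sum_b\frac{\beta_b}{L}\sum_{k\in I_b}z^k. \]
Then $1-W$ satisfies \eqref{eq:moments} with $\zeta=1$, and the other properties are immediate.
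\end{proof}

Next we move this filter to $\zeta$ while keeping it real. The new filter has a small output whenever the input has small damped Fourier sums at $\zeta$.

\begin{lemma}\label{lem:bandpass}
Let $L,m\in\N$ and $\zeta\in\T$, and put $\rho=1-1/L$. There is a real polynomial $H=\sum_{j\geq1}h_jz^j$ of degree at most $8Lm^2$ such that $1-H$ vanishes to order $m$ at $\zeta$ and the following holds. If $e_0,e_1,\ldots$ are real numbers and
\begin{equation}\label{eq:state}
s_{-1}=0,\qquad s_k=\rho\bar\zeta s_{k-1}+e_k,
\end{equation}
then for every $k\geq0$,
\begin{equation}\label{eq:feedback}
\Big|\sum_{j=1}^kh_je_{k-j}\Big|\leq\frac{24}{L}\max_{-1\leq j<k}|s_j|.
\end{equation}
\end{lemma}

\begin{proof}
Take $W$ from Lemma~\ref{lem:lowpass}, and put $U(z)=W(\bar\zeta z)$ and $V(z)=W(\zeta z)$. Define $H$ by $1-H=(1-U)(1-V)$. Then $H(0)=0$, and the claims about the degree and the vanishing hold. The coefficients of $V$ are the conjugates of those of $U$. So $UV$ is real, and
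\[ H=U+V-UV=\re\big(U(2-V)\big), \]
where the real part is taken coefficient by coefficient.

Let $K=(1-\rho\bar\zeta z)U(2-V)$. Then $K(0)=0$ and
\[ \|K\|_1\leq\|(1-\rho z)W\|_1\,\|2-V\|_1\leq\Big(\frac4L+\frac2L\Big)\cdot4=\frac{24}L. \]
For the formal power series $e(z)=\sum_{k\geq0}e_kz^k$ and $s(z)=\sum_{k\geq0}s_kz^k$, the recursion \eqref{eq:state} reads $e(z)=(1-\rho\bar\zeta z)s(z)$. As $e(z)$ is real, $H(z)e(z)=\re\big(K(z)s(z)\big)$. Comparing coefficients of $z^k$ gives \eqref{eq:feedback}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $L=\lceil(24/\kappa)^2\rceil$ and take $H$ from Lemma~\ref{lem:bandpass}. We choose real numbers $e_0,e_1,\ldots$ in turn, keeping $|s_k|^2\leq L$ in \eqref{eq:state}.

Suppose that $e_0,\ldots,e_{k-1}$ have been chosen. These determine $t_k=\sum_{j=1}^kh_je_{k-j}$, and \eqref{eq:feedback} gives
\begin{equation}\label{eq:t}
|t_k|\leq24/\sqrt L\leq\kappa.
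\end{equation}
If $k<N$, we set $e_k=x_k-(y_k-t_k)$ for some $x_k\in\{0,1\}$. Since $y_k-t_k\in[0,1]$, one choice of $x_k$ puts $e_k$ in $[-1,0]$ and the other puts it in $[0,1]$. We can therefore arrange that $e_k\re(\bar\zeta s_{k-1})\leq0$. For $k=0$ both choices do this, and we take $x_0=1$. If $k\geq N$, we set $e_k=0$. In every case
\[ |s_k|^2=\rho^2|s_{k-1}|^2+2\rho e_k\re(\bar\zeta s_{k-1})+e_k^2\leq\rho L+1=L, \]
so the process continues.

Now define $E=(1-H)\sum_{k<N}e_kz^k$. It vanishes to order $m$ at $\zeta$, it has degree at most $N+8Lm^2$, and its coefficients are $E_k=e_k-t_k$. For $k<N$ this equals $x_k-y_k$. For $k\geq N$ it has modulus at most $\kappa$, by \eqref{eq:t}.
\end{proof}

\section{Positive sequences with a multiple zero}\label{sec:positive}

For Newman polynomials we shall apply Lemma~\ref{lem:round} to the partial sums provided by the next lemma.

\begin{lemma}\label{lem:positive}
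Let $0<\theta\leq\pi$ and let $m\geq\log(10/\theta)$ be an integer. There are a real polynomial $G=\sum_kg_kz^k$, vanishing to order $m$ at $e^{i\theta}$, and a number $\Lambda\geq1$ such that
\[ \deg G\leq\frac{Cm^2}{\omega(\theta)},\qquad\Lambda^2\leq\frac{C}{\omega(\theta)},\qquad\frac12\leq g_0+\cdots+g_k\leq\Lambda\quad\text{for all }k\geq0. \]
\end{lemma}

We begin with a version that does not have the logarithmic saving.

\begin{lemma}\label{lem:convex}
Let $0<\theta\leq\pi/2$ and $m\in\N$. There is a polynomial $G_0$ with non-negative coefficients that vanishes to order $m$ at $\zeta=e^{i\theta}$ and satisfies
\[ G_0(0)=1,\qquad G_0(1)=3,\qquad\deg G_0\leq Cm^2/\theta. \]
\end{lemma}

\begin{proof}
Put $L=\lceil2\pi/\theta\rceil$ and $D=10Lm^2$. We claim that every complex polynomial $p$ with $\deg p<m$ satisfies
\begin{equation}\label{eq:dual}
\max_{1\leq k\leq D}\re\big(\zeta^kp(k)\big)\geq|p(0)|/2.
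\end{equation}
We may assume that $p\neq0$. Let $Q=\max_{[0,D]}|p|$ be attained at $t_0\in[(b-1)L,bL]$, where $1\leq b\leq10m^2$ is an integer. The points $\zeta^k$ with $(b-1)L<k\leq bL$ leave no gap longer than $\theta$ on the circle. So for one of these $k$, the argument of $\zeta^kp(t_0)$ lies in $[-\pi/4,\pi/4]$. By \eqref{eq:markov} we have $|p(k)-p(t_0)|\leq Q/5$, and hence
\[ \re\big(\zeta^kp(k)\big)\geq\big(1/\sqrt2-1/5\big)Q\geq Q/2. \]
This proves \eqref{eq:dual}.

Consider the vectors $v_k=\zeta^k(1,k,\ldots,k^{m-1})\in\C^m$ for $0\leq k\leq D$. Every real-linear functional on $\C^m$ sends $v_k$ to $\re(\zeta^kp(k))$ for some $p$ with $\deg p<m$. By \eqref{eq:dual}, no such functional strictly separates $-v_0/2$ from the convex hull of $v_1,\ldots,v_D$. It follows that
\[ v_0+\sum_{k=1}^D\gamma_kv_k=0 \]
for some $\gamma_k\geq0$ with $\sum_k\gamma_k=2$. By \eqref{eq:moments}, we may take $G_0=1+\sum_k\gamma_kz^k$.
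\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
Suppose first that $\theta\leq\pi/2$. Put $q=\lceil\frac14\log(10/\theta)\rceil$. Since $\log(10/\theta)>4/3$, we have $q\leq\log(10/\theta)\leq m$. Let $G_0$ be given by Lemma~\ref{lem:convex} for the order $\lceil m/q\rceil\leq2m/q$, and set $G=G_0^{\,q}$. Then $G$ vanishes to order $m$ at $e^{i\theta}$, and
\[ \deg G\leq q\cdot\frac{C(m/q)^2}{\theta}\leq\frac{Cm^2}{\omega(\theta)}. \]
The partial sums of its coefficients lie between $1$ and $\Lambda:=3^q$. Finally,
\[ \Lambda^2\leq9(10/\theta)^{(\log9)/4}\leq C/\omega(\theta), \]
because $(\log9)/4<1$.

Now suppose that $\pi/2<\theta\leq\pi$, so that $\omega(\theta)=\Theta(1)$. Take $H$ from Lemma~\ref{lem:bandpass} with $\zeta=e^{i\theta}$ and $L=100$, and set $G=1-H$. Apply \eqref{eq:feedback} with $e_k=1$ for all $k$. As $\re\zeta\leq0$, we have $|s_k|\leq2/|1-\rho\bar\zeta|\leq2$. Thus $|h_1+\cdots+h_k|\leq48/100$ for all $k$, and $\Lambda=3/2$ will do.
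\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

Two remarks dispose of the degenerate cases. First, the zeros of any $P\in\cK_n$ have product of modulus $1$. One of them therefore lies in the closed unit disc, and so
\begin{equation}\label{eq:trivial}
d(P,\zeta)\leq2\qquad\text{for all }\zeta\in\T.
\end{equation}
Second, it suffices to prove the lower bounds for large $n$. Indeed, for $n\geq2$ each of $\cL_n$ and $\cN_n$ contains two polynomials that differ only in the coefficient of $z$. One of these has $|P(\zeta)|\geq1/2$, and then $d(P,\zeta)$ is bounded below by a positive number depending only on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The upper bound follows from Theorem~\ref{thm:count} when $Cn^{-1/2}\leq1$, and from \eqref{eq:trivial} otherwise.

For the lower bound, let $n$ be large. Apply Lemma~\ref{lem:round} with $N=\lceil n/2\rceil$, $\kappa=1/2$, all $y_k=1/2$, and $m=\lfloor c\sqrt n\rfloor$. Here $c$ is chosen so small that $\deg E\leq n$. The polynomial $F=2E$ vanishes to order $m\geq5\log n$ at $\zeta$ and has $\|F\|_\infty\leq2$. Its constant term is $1$ and its first $N$ coefficients are $\pm1$. Lemma~\ref{lem:glue} now yields $P\in\cL_n$ with $d(P,\zeta)\geq cm/n\geq c/\sqrt n$.
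\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Write $\zeta=e^{i\theta}$. For the upper bound, let $P\in\cN_n$ and put
\[ \lambda=4\theta+\frac{K\log n}{n},\qquad w_0=-\lambda-i\theta,\qquad r=C_1\sqrt{\Omega(\lambda)/n}, \]
where $K\geq2$ is a large absolute constant. Then $|w_0+\lambda|\leq\lambda/4$. The point $\zeta e^{w_0}=e^{-\lambda}$ is positive, so both $P$ and $P^*$ are at least $1$ there. Moreover,
\[ \frac{r^2}{\lambda^2}=\frac{C_1^2\log(2+1/\lambda)}{n\lambda}\leq\frac{C_1^2\log(2+n)}{K\log n}\leq c_1^2. \]
By Lemma~\ref{lem:local}, $P(\zeta e^w)=0$ for some $|w|<r$. If $r\leq1$ this gives $d(P,\zeta)\leq2r$, and if $r>1$ the same bound follows from \eqref{eq:trivial}. The upper bound now follows from
\[ \Omega(\lambda)\leq\Omega(4\theta)+\Omega\Big(\frac{K\log n}{n}\Big)\leq C\Big(\omega(\theta)+\frac{(\log n)^2}{n}\Big). \]

For the lower bound, let $n$ be large. We first obtain a disc of radius $(\log n)/(10n)$. Take $M$ from Observation~\ref{obs:block} with $\cA=\{0,1\}$ and $\ell=\lfloor\sqrt n\rfloor$, and let
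\[ P(z)=1+z^{\lfloor n/2\rfloor}M(z)+z^n\in\cN_n. \]
If $|z-\zeta|\leq(\log n)/(10n)$, then $|z|^{\lfloor n/2\rfloor}\geq n^{-1/10}$ and $|z|^n\leq n^{1/10}$. Hence
\[ |P(z)|\geq n^{-1/10}\ell/8-1-n^{1/10}>0. \]
This proves the lower bound when $n\omega(\theta)\leq(K'\log n)^2$, for any absolute constant $K'$.

Suppose instead that $n\omega(\theta)>(K'\log n)^2$, and put $m=\lfloor c_4\sqrt{n\omega(\theta)}\rfloor$. The small absolute constant $c_4$ is fixed below, and $K'\geq1$ is then taken so large that $m\geq5\log n$. Since $\omega$ is increasing and $n\omega(1/n)=\log(10n)$, we have $\theta\geq1/n$. Thus $m\geq\log(10/\theta)$, and we may take $G$ and $\Lambda$ from Lemma~\ref{lem:positive}. With $N=\lceil n/2\rceil$, define
\[ Y(z)=\sum_ky_kz^k=\frac{1}{2\Lambda}\,G(z)\,(1+z+\cdots+z^{N-1}). \]
For $k<N$ we have $y_k=(g_0+\cdots+g_k)/(2\Lambda)\in[\kappa,1/2]$, where $\kappa=1/(4\Lambda)$. For $k\geq N$, the number $2\Lambda y_k$ is a difference of two such partial sums, so $|y_k|\leq1/2$.

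Let $E$ be given by Lemma~\ref{lem:round} for $y_0,\ldots,y_{N-1}$, and set $F=Y+E$. Then $F$ vanishes to order $m$ at $\zeta$ and $\|F\|_\infty\leq2$. Its constant term is $1$ and its first $N$ coefficients lie in $\{0,1\}$. Its degree is at most
\[ N+\deg G+C\Lambda^2m^2\leq N+\frac{Cm^2}{\omega(\theta)}\leq N+Cc_4^2n, \]
which is at most $n$ once $c_4$ is small enough. Lemma~\ref{lem:glue} gives $P\in\cN_n$ with
\[ d(P,\zeta)\geq cm/n\geq c\sqrt{\omega(\theta)/n}. \]
In the present case $\sqrt{\omega(\theta)/n}\geq(\log n)/n$, so the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
P.~Borwein and T.~Erd\'elyi.
\newblock On the zeros of polynomials with restricted coefficients.
\newblock {\em Illinois J. Math.}, 41:667--675, 1997.

\bibitem{BEFL}
P.~Borwein, T.~Erd\'elyi, R.~Ferguson, and R.~Lockhart.
\newblock On the zeros of cosine polynomials: solution to a problem of Littlewood.
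\newblock {\em Ann. of Math.}, 167:1109--1117, 2008.

\bibitem{BEK}
P.~Borwein, T.~Erd\'elyi, and G.~K\'os.
\newblock Littlewood-type problems on $[0,1]$.
\newblock {\em Proc. London Math. Soc.}, 79:22--46, 1999.

\bibitem{BEL}
P.~Borwein, T.~Erd\'elyi, and F.~Littmann.
\newblock Polynomials with coefficients from a finite set.
\newblock {\em Trans. Amer. Math. Soc.}, 360:5145--5154, 2008.

\bibitem{Boyd}
D.~W. Boyd.
\newblock On a problem of Byrnes concerning polynomials with restricted coefficients.
\newblock {\em Math. Comp.}, 66:1697--1703, 1997.

\bibitem{DD}
I.~Daubechies and R.~DeVore.
\newblock Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order.
\newblock {\em Ann. of Math.}, 158:679--710, 2003.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an.
\newblock On the distribution of roots of polynomials.
\newblock {\em Ann. of Math.}, 51:105--119, 1950.

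\bibitem{G1}
C.~S. G\"unt\"urk.
\newblock One-bit sigma-delta quantization with exponential accuracy.
\newblock {\em Comm. Pure Appl. Math.}, 56:1608--1630, 2003.

\bibitem{G2}
C.~S. G\"unt\"urk.
\newblock Approximation by power series with $\pm1$ coefficients.
\newblock {\em Int. Math. Res. Not.}, 2005(26):1601--1610, 2005.

\bibitem{JN}
M.~Jacob and F.~Nazarov.
\newblock The Newman algorithm for constructing polynomials with restricted coefficients and many real roots.
\newblock arXiv preprint, 2024.

\bibitem{JS}
T.~Ju\v{s}kevi\v{c}ius and J.~Sahasrabudhe.
\newblock Cosine polynomials with few zeros.
\newblock {\em Bull. London Math. Soc.}, 53:877--892, 2021.

\bibitem{OP}
A.~M. Odlyzko and B.~Poonen.
\newblock Zeros of polynomials with $0,1$ coefficients.
\newblock {\em Enseign. Math.}, 39:317--348, 1993.

\end{thebibliography}

\section{Appendix}

\begin{proof}[Proof of Fact~\ref{fact:step}]
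Write $t=n(1-\cos\alpha)/2$ and $t_0=n(1-\cos\alpha_0)/2$ with $\alpha,\alpha_0\in[0,\pi]$. Let $\chi$ be the $2\pi$-periodic indicator function of $[-\alpha_0,\alpha_0]$, so that $\chi(\alpha)=\mathbf 1_{t\leq t_0}$. Put $q=\lceil\mu/2\rceil$ and consider the Jackson kernel
\[ \Phi(\beta)=a_q\left(\frac{\sin(q\beta/2)}{\sin(\beta/2)}\right)^4, \]
normalised to have integral $1$ over $[-\pi,\pi]$. The range $|\beta|\leq1/q$ shows that $a_q\leq Cq^{-3}$. Hence $\Phi(\beta)\leq Cq^{-3}\beta^{-4}$ for $0<|\beta|\leq\pi$, and
\[ \int_{b\leq|\beta|\leq\pi}\Phi(\beta)\,d\beta\leq C(1+qb)^{-3}\qquad\text{for }0\leq b\leq\pi. \]
The convolution $\chi*\Phi$ is an even trigonometric polynomial of degree at most $2q-2<\mu$. It therefore equals $p(t)$ for some polynomial $p$ with $\deg p<\mu$. Since $\chi(\alpha-\beta)=\chi(\alpha)$ whenever $|\beta|<|\alpha-\alpha_0|$, we obtain
\[ |\mathbf 1_{t\leq t_0}-p(t)|\leq C\big(1+q|\alpha-\alpha_0|\big)^{-3}. \]
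Finally $|t-t_0|\leq n|\alpha-\alpha_0|/2$, so $q|\alpha-\alpha_0|\geq\mu|t-t_0|/n$.
\end{proof}

\end{document}
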